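\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}

\title{MDS codes with covering radius $d-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The covering radius of a linear MDS code of minimum distance $d$ and dimension at least two is conjectured to be $d-1$ or $d-2$.
This conjecture is disproved over every sufficiently large finite field.
Almost all three-dimensional MDS codes with length between $c_2q^{1/2}(\log q)^{1/4}$ and $c_3(q\log q)^{1/2}$ have covering radius $d-3$.
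The lower end of this range is best possible up to the constant.
The question is translated into one about the planes through a chord of a point set in projective three space.
The pencil of these planes is a map to the projective line.
Its double points, together with an entropy estimate, produce planes that contain the chord and three further points.
\end{abstract}

\section{Introduction}

The covering radius of an $[n,k,d]$ MDS code is at most $n-k=d-1$.
It has been stated more than once that it is always $d-1$ or $d-2$, for instance in \cite{GK,BGP}.
Zhang, Wan and Kaipa \cite[\S II-B]{ZWK} observed that no correct proof is known, and recorded the statement as a widely believed conjecture.

Earlier work is concerned with deciding between these two values.
For Reed-Solomon codes of length $q+1$ this amounts to the completeness of the normal rational curve \cite{Dur}.
That case is now settled, by \cite{Kaipa} and the recent proof of the Cheng-Murray conjecture in \cite{Fang}; see also \cite{CH,Fan}.
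Shorter MDS codes with covering radius $d-2$ come from elliptic curves \cite{BGP}, and from the small complete arcs of \cite{KV,SV}.
We know of no earlier MDS code of dimension at least two with covering radius less than $d-2$.

We show that such codes exist over every sufficiently large field.
In dimension three they first appear at a length of order $q^{1/2}(\log q)^{1/4}$.
From there up to a length of order $(q\log q)^{1/2}$, almost every MDS code has covering radius $d-3$.
The precise statement is Theorem \ref{t-main}.

Part of our proof resembles an argument of Blokhuis, Pellikaan and Sz\H{o}nyi \cite{BPS}.
They reduce the coset weights of the twisted cubic code to the question whether a line of $\proj^3$ lies in a plane with three points of the curve.
To answer it they view the pencil of planes through the line as a map to $\proj^1$, count the points of its double point scheme, and discard the few points that do not give such a plane.
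We meet the same question, with the twisted cubic replaced by the graph of an arbitrary received word, and we also consider a pencil and its double points.
Since there is no curve, the Hasse-Weil bound is not available.
Instead the fibre products of the pencil are given a probability measure, and the points to be discarded are controlled by entropy.

\section{The covering radius}

Let $C$ be an $\fq$-linear $[n,k,d]$ code.
The {\em weight} of a coset $\br+C$ is the least weight of its elements, and the {\em covering radius} $\rho(C)$ is the largest weight of a coset.
The code is {\em MDS} if $d=n-k+1$. Equivalently, any values on any $k$ coordinates are taken by exactly one codeword.

Logarithms are natural. Throughout, $q$ is a sufficiently large prime power, and the estimates $o(1)$ and $O(\cdot)$ for $q\to\infty$ are uniform in all other data.

\subsection{Words versus point sets}

\begin{defi}
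A sequence of distinct points of $\proj^2(q)$ is an {\em arc} if no three are on a line.
A sequence of distinct points of $\proj^3(q)$ is {\em sparse} if no three are on a line and no five are in a plane.
The numbers of arcs and of sparse sequences of length $n$ are denoted by $\alpha_n$ and $\sigma_n$, respectively.
\end{defi}

The columns $g_1,\ldots,g_n$ of a generator matrix of an $[n,3]$ MDS code represent an arc, and conversely.

\begin{prop}\label{p-lift}
Let $C$ be an $[n,3]$ MDS code with $\rho(C)\geq n-4$.
Then its arc is the projection of a sparse sequence from the point $O=(0:0:0:1)$.
\end{prop}

\begin{proof}
Let $\br+C$ have weight at least $n-4$, and let $P_i=(g_i:r_i)\in\proj^3(q)$.
These points project from $O$ onto the arc. So they are distinct, no three are collinear, and a plane through $O$ contains at most two of them.
A plane not through $O$ is the graph of a linear form on $\fq^3$, which defines a codeword $\bc$.
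It contains $P_i$ if and only if $c_i=r_i$, and this holds for at most four indices.
\end{proof}

\begin{cor}\label{c-ratio}
The proportion of the $[n,3]_q$ MDS codes that have covering radius at least $n-4$ is at most $\sigma_n/\alpha_n$.
\end{cor}

\begin{proof}
All codes have the same number of generator matrices, and every arc is represented by $(q-1)^n$ matrices.
Hence a uniformly random generator matrix gives both a uniformly random MDS code and a uniformly random arc.
At most $\sigma_n$ arcs are projections of sparse sequences.
\end{proof}

\subsection{The problem}

\begin{conj}[{see \cite[\S II-B]{ZWK}}]\label{conj}
A linear $[n,k,d]$ MDS code with $k\geq2$ has covering radius $d-1$ or $d-2$.
\end{conj}

\begin{rem}
Dimension one has to be left out, because the repetition code has covering radius $n-\lceil n/q\rceil$.
The conjecture holds for generalized Reed-Solomon codes, since a word given by $x^k$ on the affine line agrees with a codeword in at most $k+1$ positions.
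This includes all MDS codes of dimension two. So three is the first dimension in which it can fail.
\end{rem}

For $k=3$ we have $d-2=n-4$. By Corollary \ref{c-ratio} it suffices to find a length with $\sigma_n<\alpha_n$.
We will prove $\alpha_n\geq q^{1.98n}$ in Proposition \ref{p-arcs} and $\sigma_n\leq q^{1.96n}$ in Proposition \ref{p-count}, for two ranges of $n$ that overlap.

\begin{rem}
The overlap is only logarithmic.
Arcs have been counted with the method of hypergraph containers \cite{BMS,ST}, see \cite{BRN}.
In its usual form that method spends about $q^{1/2}$ points of a sparse sequence to gain a constant factor.
It would therefore apply only from $n\approx q^{1/2}\log q$ on, beyond the range of Proposition \ref{p-arcs}.
Section \ref{s-pencil} serves to get below this length.
\end{rem}

\section{Hypergraphs and entropy}

\subsection{Independent sets}

A set of vertices of a hypergraph is {\em independent} if it contains no edge.

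\begin{thm}\label{t-dlr}
There are constants $c_0>0$ and $\tau_0$ with the following property.
A $3$-uniform hypergraph on $M$ vertices, in which two edges share at most one vertex and all degrees are at most $\tau^2$, where $\tau\geq\tau_0$,
has an independent set of size at least $c_0M(\log\tau)^{1/2}/\tau$.
\end{thm}

\begin{proof}
See \cite{DLR}.
\end{proof}

The next result is used only to show that the length of our counterexamples is optimal.

\begin{thm}\label{t-dp}
For every integer $g\geq3$ and every $\beta>0$ there are $\gamma>0$ and $z_0$ with the following property.
Let $z\geq z_0$, and let $V_1,\ldots,V_n$ be disjoint sets of size at least $2z$.
Consider a $g$-uniform hypergraph on their union whose edges meet each $V_i$ at most once.
Suppose that every vertex is in at most $\gamma z^{g-1}\log z$ edges, and that for $2\leq l<g$ every $l$ vertices are in at most $z^{g-l-\beta}$ edges.
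Then some independent set meets every $V_i$.
\end{thm}

\begin{proof}
This is the small codegree theorem for bipartite hypergraphs of \cite{DP}, applied to a disjoint union of stars with edge sets $V_1,\ldots,V_n$.
\end{proof}

\subsection{Exchangeable sequences}\label{s-entropy}

For entropy and mutual information we refer to \cite{CT}.
Let $X=(X_1,\ldots,X_t)$ be a random sequence in a set of size $N$.
Suppose that it is {\em exchangeable}, that is, its distribution is invariant under permutations of the indices. Put
$$
h_m=H(X_{m+1}\mid X_1,\ldots,X_m),\qquad D_m=h_m-h_{m+1}.
$$
By exchangeability $D_m$ is the mutual information of $X_{m+1}$ and $X_{m+2}$ given $X_1,\ldots,X_m$. Hence
\begin{equation}\label{e-sum}
D_m\geq0\quad\mbox{and}\quad\sum_mD_m\leq\log N .
\end{equation}
So conditioning on a suitable initial segment makes the next two terms nearly independent. We borrow this device from \cite{RT,KS}.

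\begin{defi}
Let $T=(X_1,\ldots,X_m)$. Denote by $\mu_T(u)$ the conditional probability, given $T$, that $X_{m+1}=u$,
and by $\mu_T(u,v)$ the conditional probability that $(X_{m+1},X_{m+2})=(u,v)$.
The product measures of $\mu_T$ on pairs and on triples are denoted by $\mu_T^2$ and $\mu_T^3$.
A pair $(u,v)$ of points in the support of $\mu_T$ is {\em normal} if $\mu_T(u,v)\geq\frac12\mu_T(u)\mu_T(v)$, and {\em exceptional} otherwise.
It is {\em forbidden} if $\mu_T(u,v)=0$.
\end{defi}

These notions are symmetric in $u$ and $v$.

\begin{lemma}\label{l-pairs}
The expected $\mu_T^2$-measure of the exceptional pairs is at most $7D_m$, and that of the forbidden pairs is at most $D_m$.
\end{lemma}

\begin{proof}
Let $\psi(x)=x\log x-x+1$. Then
$$
D_m=\EE\sum_{u,v}\mu_T(u)\mu_T(v)\,\psi\!\left(\frac{\mu_T(u,v)}{\mu_T(u)\mu_T(v)}\right).
$$
Now $\psi\geq0$, $\psi(0)=1$, and $\psi(x)\geq\psi(\frac12)>\frac17$ for $0\leq x\leq\frac12$.
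\end{proof}

\section{Plane arcs and their codes}

\subsection{The number of arcs}

\begin{prop}\label{p-arcs}
There is a constant $c_3>0$ such that $\alpha_n\geq q^{1.98n}$ for $q^{1/2}\leq n\leq c_3(q\log q)^{1/2}$.
\end{prop}

\begin{proof}
Choose $M=\lceil q^{0.51}\rceil$ points of $\proj^2(q)$ independently and uniformly.
They are distinct with probability $1-o(1)$.
The expected numbers of collinear triples and quadruples of distinct points are at most $M^3/(6q)$ and $M^4/q^2=o(M)$.
So with probability at least $\frac12$ the points are distinct, and there are at most $M^3/(2q)$ collinear triples and at most $M/4$ collinear quadruples.

In that case delete a point from every collinear quadruple, and delete the at most $M/4$ points that are in more than $\tau^2=6M^2/q$ collinear triples.
At least $M/2$ points remain, and their collinear triples satisfy the hypothesis of Theorem \ref{t-dlr}.
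Since $\tau\geq q^{0.01}$, they contain an arc of size at least $c_3(q\log q)^{1/2}$, for a suitable constant $c_3>0$.

Let $p$ be the probability that $n$ independent uniform points form an arc.
The union bound gives $\binom Mnp\geq\frac12$, and $\binom Mn\leq(2eq^{0.01})^n$.
Hence $p\geq q^{-0.02n}$ and $\alpha_n=p\,(q^2+q+1)^n\geq q^{1.98n}$.
\end{proof}

\subsection{Cosets of large weight}

\begin{prop}\label{p-lower}
There is a constant $c_1>0$ such that every $[n,3]_q$ MDS code $C$ satisfies the following.\\
$(1)$ If $n\leq q^{0.55}$, then $\rho(C)\geq n-5$.\\
$(2)$ If $n\leq c_1q^{1/2}(\log q)^{1/4}$, then $\rho(C)\geq n-4$.
\end{prop}

\begin{proof}
$(1)$ A uniformly random word agrees with some codeword on a given set of six positions with probability $q^{-3}$.
This event is independent of the positions outside the set, and at most $6\binom{n-1}5$ sets of size six meet it.
Since $6e\binom{n-1}5\leq q^3$, the Lov\'asz local lemma \cite[Corollary 5.1.2]{AS} gives a word for which none of these events occurs.\\
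$(2)$ Let $V_i=\{i\}\times\fq$, and take as edges the restrictions of the codewords to five positions.
Any $1$, $2$, $3$ or $4$ vertices are in at most $n^4q^2$, $n^3q$, $n^2$ or $n$ edges, respectively.
If $c_1$ is small enough, then Theorem \ref{t-dp} applies with $g=5$, $\beta=0.1$ and $z=\lfloor q/2\rfloor$.
It gives a word that agrees with no codeword in five positions.
\end{proof}

\section{Regular planes}\label{s-planes}

In this section $A$ is a subset of $\proj^3(q)$ of size $N\geq q^{1.95}$.

\begin{defi}
The {\em core} $B$ of $A$ is obtained by deleting all points that lie in a plane with at least $Nq^{-0.2}$ points of $A$.
A line is {\em rich} if it contains at least $Nq^{-1.02}$ points of $B$.
A plane is {\em regular} if it contains at most $2N/q$ points of $B$ and no rich line, and {\em irregular} otherwise.
\end{defi}

\begin{lemma}\label{l-variance}
Let $Y\subseteq A$. The sum of $|\pi\cap Y|^2$ over the planes $\pi$ with $|\pi\cap Y|>2N/q$ is at most $4q^2N$.
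\end{lemma}

\begin{proof}
Put $\theta_i=1+q+\cdots+q^i$. The mean of $|\pi\cap Y|$ over all planes is $\bar y=|Y|\theta_2/\theta_3\leq N/q$.
Counting pairs of points gives $\sum_\pi|\pi\cap Y|^2=q^2|Y|+\theta_1|Y|^2$.
Since $\theta_2^2\geq\theta_1\theta_3$, it follows that $\sum_\pi(|\pi\cap Y|-\bar y)^2\leq q^2|Y|$.
For the planes in question $|\pi\cap Y|\leq2(|\pi\cap Y|-\bar y)$.
\end{proof}

\begin{prop}\label{p-regular}
$(1)$ The set $A\setminus B$ is covered by at most $4q^{0.45}$ planes.\\
$(2)$ There are at most $4q^{1.93}$ rich lines.\\
$(3)$ The sum of $(|\pi\cap B|/N)^3$ over the irregular planes is $O(q^{-0.07})$.
\end{prop}

\begin{proof}
$(1)$ By Lemma \ref{l-variance} at most $4q^{2.4}/N\leq4q^{0.45}$ planes contain $Nq^{-0.2}$ or more points of $A$.\\
$(2)$ We use the hairbrush argument of Wolff \cite{Wolff}.
Let $a=Nq^{-1.02}$ and let $L$ be the number of rich lines.
We may assume that $La\geq2N$, since otherwise $L<2q^{1.02}$.
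There are at least $La$ incidences between $B$ and the rich lines.
By the Cauchy-Schwarz inequality there are at least $(La)^2/(2N)$ ordered pairs of distinct rich lines that meet.
So some rich line $\ell$ meets at least $La^2/(2N)$ others.

Each of these contains at least $(a-1)(a-2)\geq a^2/2$ ordered pairs of distinct points of $B\setminus\ell$, and each such pair is coplanar with $\ell$.
Every plane has fewer than $Nq^{-0.2}$ points of $B$, so at most $N^2q^{-0.2}$ ordered pairs of $B\setminus\ell$ are coplanar with $\ell$.
Hence
$$
L\leq4N^3q^{-0.2}/a^4=4q^{3.88}/N\leq4q^{1.93}.
$$
$(3)$ By Lemma \ref{l-variance} the planes with more than $2N/q$ points of $B$ contribute at most $q^{-0.2}\cdot4q^2/N\leq4q^{-0.15}$.
The other irregular planes contain a rich line, so they contribute at most $4q^{1.93}(q+1)(2/q)^3$.
\end{proof}

\section{The double points of a pencil}\label{s-pencil}

Let $\ell$ be a line of $\proj^3(q)$. The $q+1$ planes through $\ell$ form a projective line, and we get a map
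$$
\varphi_\ell:\proj^3(q)\setminus\ell\longrightarrow\proj^1(q),\qquad x\longmapsto\langle\ell,x\rangle .
$$
A {\em double point} of $\ell$ is a pair $\{x,y\}$ of distinct points with $\varphi_\ell(x)=\varphi_\ell(y)$.
A {\em chord} of a sequence is a line through two of its points.
If $\ell$ is a chord of a sparse sequence, then no fibre of $\varphi_\ell$ contains three points of the sequence.
We will show that a long random sparse sequence cannot keep to this restriction.

\subsection{Spread sequences}

From now on $\delta=10^{-5}$.

\begin{defi}\label{d-spread}
Let $A\subseteq\proj^3(q)$ have size $N\geq q^{1.95}$, and let $q^{1/2}\leq t\leq q^{0.51}$.
A {\em spread sequence} of length $t$ in $A$ is an exchangeable random sequence $X=(X_1,\ldots,X_t)$ in $A$ that is always sparse and satisfies
\begin{equation}\label{e-spread}
\Pr(X_1=x_1,\ldots,X_j=x_j)\leq(q^{2\delta}/N)^j
\end{equation}
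for all $j\leq t$ and all points $x_1,\ldots,x_j$.
\end{defi}

For the rest of this section $X$ is a spread sequence in $A$, and we use the notation of Sections \ref{s-entropy} and \ref{s-planes}.
A double point $\{x,y\}$ of $\ell$ is called {\em regular} if $x,y\in B$ and the plane $\langle\ell,x\rangle$ is regular.

\begin{lemma}\label{l-typical}
$(1)$ With probability $1-o(1)$ the points $X_1,X_2,X_3$ lie in $B$ and span a regular plane.\\
$(2)$ With probability $1-o(1)$ every line has at most $7q^{0.1}$ regular double points that consist of points of $X$.\\
$(3)$ Let $m\leq t/2$ and $T=(X_1,\ldots,X_m)$. Then $\mu_T(X_{m+1})>q^{0.01}/N$ has probability at most $0.004+o(1)$.
\end{lemma}

\begin{proof}
$(1)$ A plane contains at most four points of $X$.
So $\Pr(X_i\notin B)\leq16q^{0.45}/t=o(1)$, by Proposition \ref{p-regular}(1) and exchangeability.
By \eqref{e-spread} and Proposition \ref{p-regular}(3), the probability that $X_1,X_2,X_3$ lie in $B$ and span an irregular plane is $O(q^{6\delta-0.07})$.\\
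$(2)$ A line has at most $2N^2/q$ ordered regular double points. Let $j=\lceil q^{0.1}\rceil$.
By \eqref{e-spread} the probability that $X$ contains $j$ pairwise disjoint ones is at most
$$
\frac{t^{2j}}{j!}\left(\frac{2N^2}q\right)^j\left(\frac{q^{2\delta}}N\right)^{2j}\leq\left(\frac{2eq^{0.02+4\delta}}j\right)^j\leq2^{-j}.
$$
There are at most $2q^4$ lines. So with probability $1-o(1)$, for every line, the regular double points within $X$ lie in fewer than $j$ planes of its pencil.
Each of these planes contains at most six pairs of points of $X$.\\
$(3)$ By \eqref{e-spread} we have $h_0+\cdots+h_{t-1}=H(X)\geq t(\log N-2\delta\log q)$.
The $h_i$ are non-increasing and at most $\log N$, so this sum is at most $m\log N+(t-m)h_m$.
Hence $h_m\geq\log N-4\delta\log q$.
Therefore $Z=\log(N\mu_T(X_{m+1}))$ has expectation at most $4\delta\log q$.
Since $x\log(1/(Nx))\leq1/N$ for $x>0$, the negative part of $Z$ has expectation at most $1$.
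Markov's inequality for the positive part gives $\Pr(Z>0.01\log q)\leq400\delta+o(1)$.
\end{proof}

\subsection{Three points in a fibre}

By \eqref{e-sum} the sum of $D_m+D_{m+1}$ over all $m$ is at most $2\log N\leq8\log q$.
So we can fix an integer $m$ with
\begin{equation}\label{e-m}
t/4\leq m\leq t/2\quad\mbox{and}\quad D_m+D_{m+1}\leq\frac{40\log q}t .
\end{equation}
Let $T=(X_1,\ldots,X_m)$ and $\mu=\mu_T$.
If $u$ is in the support of $\mu$, then $(T,u)$ is sparse. In particular $\mu$ vanishes on every chord of $T$.

\begin{defi}
Let $\cg_T$ be the set of triples $(u,v,w)$ in the support of $\mu$ such that the three pairs among $u,v,w$ are normal,
and $u,v,w$ span a plane that contains a chord of $T$.
\end{defi}

\begin{prop}\label{p-triples}
We have $\EE\,\mu_T^3(\cg_T)\geq m^2/(1000q^2)$.
\end{prop}

\begin{proof}
We sample a point of the triple fibre product of a random pencil.
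Given $T$, choose $i<j\leq m$ uniformly among the $\binom m2$ pairs.
Choose a plane $\pi$ through the chord $X_iX_j$ with probability $\mu(\pi)$.
Then choose $u,v,w$ independently from $\mu$ conditioned on $\pi$.
Each of $(T,u)$, $(T,v)$, $(T,w)$ is distributed as $(X_1,\ldots,X_{m+1})$, and $\pi$ is spanned by $X_i$, $X_j$ and any one of $u,v,w$.

Consider the following conditions.
\begin{itemize}
\item[(a)] $\mu(\pi)\geq1/(10(q+1))$.
\item[(b)] The plane $\pi$ is regular, and $X_i,X_j,u,v,w\in B$.
\item[(c)] Each of $\mu(u),\mu(v),\mu(w)$ is at most $q^{0.01}/N$.
\item[(d)] Every line has at most $7q^{0.1}$ regular double points within $T$.
\item[(e)] The points $X_i,X_j,u,v,w$ are distinct and no three are collinear.
\item[(f)] The three pairs among $u,v,w$ are normal.
\end{itemize}
The pencil has $q+1$ planes, so (a) fails with probability at most $0.1$.
By Lemma \ref{l-typical} and exchangeability, one of (b), (c), (d) fails with probability at most $0.012+o(1)$.

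Suppose that (a)--(c) hold and (e) fails. None of $u,v,w$ is on the chord $X_iX_j$.
So $v$ is on one of the two lines spanned by $u$ and $X_i$ or $X_j$, or $w$ is on one of at most five further lines spanned by two of $X_i,X_j,u,v$.
In each case the line lies in $\pi$, so it is not rich, and it is known before the point is chosen.
Each case therefore has probability at most
$$
Nq^{-1.02}\cdot\frac{q^{0.01}}N\cdot10(q+1)=o(1).
$$

Suppose next that (a)--(e) hold and that $(u,v)$ is exceptional.
Here the two pairs change roles: $\{X_i,X_j\}$ is a regular double point of the line $uv$.
So for given $T$, $u$ and $v$ there are at most $7q^{0.1}$ possibilities for $(i,j)$.
Given $T$, each such outcome $(i,j,u,v)$ has probability
$$
\binom m2^{-1}\frac{\mu(u)\mu(v)}{\mu(\pi)}\leq10(q+1)\binom m2^{-1}\mu(u)\mu(v).
$$
By Lemma \ref{l-pairs} this case has probability at most
$$
7q^{0.1}\cdot10(q+1)\binom m2^{-1}\cdot7D_m=O(q^{-0.4}\log q),
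$$
where we used \eqref{e-m} and $t\geq q^{1/2}$. The same holds for the other two pairs.

Hence (a)--(f) all hold with probability at least $0.8$, and then $(u,v,w)\in\cg_T$.
The plane spanned by a triple of $\cg_T$ contains at most three points of $T$, since $(T,u)$ is sparse.
So the triple arises from at most three pairs $(i,j)$.
Given $T$, each such outcome that satisfies (a) has probability at most $100(q+1)^2\binom m2^{-1}\mu(u)\mu(v)\mu(w)$.
Therefore
$$
0.8\leq300(q+1)^2\binom m2^{-1}\EE\,\mu_T^3(\cg_T),
$$
which implies the statement.
\end{proof}

\subsection{The length of a spread sequence}

\begin{prop}\label{p-length}
A spread sequence has length $t<100\,q^{1/2}(\log q)^{1/4}$.
\end{prop}

\begin{proof}
Let $T'=(X_1,\ldots,X_{m+1})$. Given $T'$, choose $u$ and $v$ independently from $\mu_{T'}$.
The distribution of $(T',u,v)$ is invariant under permutations of the entries of $T'$.
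For $1\leq i\leq m+1$ let $E_i$ be the event that $(T',u,v)$ is not sparse, but becomes sparse when $X_i$ is omitted.

If some $E_i$ occurs, then $u\ne v$, and $(T',u,v)$ contains three collinear or five coplanar points. Fix such a set.
It contains both $u$ and $v$, because $(T',u)$ and $(T',v)$ are sparse.
It also contains $X_i$ whenever $E_i$ occurs.
So at most three of the events occur together.
Moreover, if one of them occurs, then $(u,v)$ is forbidden for $T'$.
By symmetry and Lemma \ref{l-pairs},
\begin{equation}\label{e-upper}
(m+1)\Pr(E_{m+1})\leq3D_{m+1}.
\end{equation}

Now condition on $T$ and write $w=X_{m+1}$.
A given triple $(u,v,w)\in\cg_T$ has probability
$$
\mu(w)\cdot\frac{\mu_T(w,u)}{\mu(w)}\cdot\frac{\mu_T(w,v)}{\mu(w)}\geq\frac14\mu(u)\mu(v)\mu(w),
$$
since $(w,u)$ and $(w,v)$ are normal.
The pair $(u,v)$ is normal too, so $(T,u,v)$ is sparse.
But $u,v,w$ and two points of $T$ are coplanar. So $E_{m+1}$ occurs.
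Proposition \ref{p-triples} now gives
\begin{equation}\label{e-lower}
\Pr(E_{m+1})\geq\frac{m^2}{4000q^2}.
\end{equation}
From \eqref{e-m}, \eqref{e-upper} and \eqref{e-lower} we obtain
$$
\frac{(t/4)^3}{12000q^2}\leq D_{m+1}\leq\frac{40\log q}t .
$$
Hence $t^4<10^8q^2\log q$.
\end{proof}

\section{The determination of the covering radius}

\subsection{The number of sparse sequences}

Let $s=\lceil200\,q^{1/2}(\log q)^{1/4}\rceil$.

\begin{lemma}\label{l-density}
Let $A\subseteq\proj^3(q)$ have size $N\geq q^{1.95}$. Then fewer than $(Nq^{-\delta})^s$ sequences in $A^s$ are sparse.
\end{lemma}

\begin{proof}
Suppose not. We pass to a spread subfamily as in \cite{ALWZ}.
For a sequence $U$ of length $|U|\leq s$, let $f(U)$ be the number of sparse sequences in $A^s$ that start with $U$.
Choose $U$ such that $f(U)(Nq^{-2\delta})^{|U|}$ is maximal. Comparison with the empty sequence gives
$$
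(Nq^{-\delta})^s\leq f(U)(Nq^{-2\delta})^{|U|}\leq N^sq^{-2\delta|U|}.
$$
So $t=s-|U|\geq s/2$.
Choose $X\in A^t$ uniformly among the sequences for which $(U,X)$ is sparse.
Then $X$ is exchangeable. It starts with $x_1,\ldots,x_j$ with probability $f(U,x_1,\ldots,x_j)/f(U)$, so \eqref{e-spread} holds by the choice of $U$.
Hence $X$ is a spread sequence of length at least $100\,q^{1/2}(\log q)^{1/4}$. This contradicts Proposition \ref{p-length}.
\end{proof}

The next step is a container argument in the manner of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{l-container}
Let $A\subseteq\proj^3(q)$ have size at least $q^{1.95}$.
To each sequence $U$ in $A$ of length less than $s$ one can assign a set $A(U)\subseteq A$ with $|A(U)|\leq q^{-\delta}|A|$, such that the following holds.
If $I\subseteq A$ is the point set of a sparse sequence and $|I|\geq s$, then $I\setminus U\subseteq A(U)$ for some such sequence $U$ of distinct points of $I$.
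\end{lemma}

\begin{proof}
For $|U|\leq s$ let $p(U)$ be the proportion of the sequences $W\in A^{s-|U|}$ for which $(U,W)$ is sparse.
For $|U|<s$ it is the average of $p(U,x)$ over $x\in A$.
Put $A(U)=\emptyset$ if $p(U)=0$, and otherwise
$$
A(U)=\{x\in A\mid p(U,x)\geq q^\delta p(U)\}.
$$
Then $|A(U)|\leq q^{-\delta}|A|$.

Every sequence $U$ of at most $s$ distinct points of $I$ has $p(U)>0$.
Suppose that for each such $U$ with $|U|<s$ there is an $x\in I\setminus U$ outside $A(U)$.
Start with the empty sequence and append such a point $s$ times.
The resulting sequence $U$ is sparse, and $1=p(U)<q^{\delta s}p(\emptyset)$.
But $p(\emptyset)<q^{-\delta s}$ by Lemma \ref{l-density}.
\end{proof}

\begin{prop}\label{p-count}
There is a constant $c_2$ such that $\sigma_n\leq q^{1.96n}$ for $c_2q^{1/2}(\log q)^{1/4}\leq n\leq q$.
\end{prop}

\begin{proof}
Let $R=2/\delta$ and take $c_2$ so large that $n\geq500Rs$.
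Let $I$ be the point set of a sparse sequence of length $n$, and start with $A=\proj^3(q)$.
As long as $|A|\geq q^{1.95}$, apply Lemma \ref{l-container}, and replace $I$ by $I\setminus U$ and $A$ by $A(U)$.
Since $|\proj^3(q)|\leq2q^3$, this stops after at most $R$ rounds. In every round at least $s$ points remain, as the lemma requires.

In each round record the length of $U$, its points, and their positions in the original sequence.
There are at most $s(2nq^3)^{s-1}\leq q^{5s}$ possibilities for one round.
The record determines the successive sets $A$, and hence also when the procedure stops.
The points that were not recorded lie in the last set $A$, which has fewer than $q^{1.95}$ elements.
So $\sigma_n\leq q^{5Rs}q^{1.95n}\leq q^{1.96n}$.
\end{proof}

\subsection{The covering radius in dimension three}

\begin{thm}\label{t-main}
There are positive constants $c_1,c_2,c_3$ such that the following holds for every sufficiently large prime power $q$.\\[3pt]
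$(1)$ If $n\leq c_1q^{1/2}(\log q)^{1/4}$, then every $[n,3,d]_q$ MDS code has covering radius $d-1$ or $d-2$.\\[3pt]
$(2)$ If $c_2q^{1/2}(\log q)^{1/4}\leq n\leq c_3(q\log q)^{1/2}$, then $[n,3,d]_q$ MDS codes exist,
and all but a proportion of at most $q^{-n/50}$ of them have covering radius exactly $d-3$.\\[3pt]
In particular Conjecture \ref{conj} is false over $\fq$, and the shortest three-dimensional counterexample has length of order $q^{1/2}(\log q)^{1/4}$.
\end{thm}

\begin{proof}
We have $d=n-2$, and $\rho(C)\leq n-3$ for every $[n,3]$ code $C$.\\
$(1)$ This is Proposition \ref{p-lower}(2).\\
$(2)$ Propositions \ref{p-arcs} and \ref{p-count} give $\alpha_n>0$ and $\sigma_n/\alpha_n\leq q^{-0.02n}$.
By Corollary \ref{c-ratio}, all but this proportion of the codes have covering radius at most $n-5$.
Equality holds by Proposition \ref{p-lower}(1).

The range in $(2)$ contains integers when $q$ is large, which gives the last statement.
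\end{proof}

\begin{cor}
Let $n$ be in the range of Theorem \ref{t-main}$(2)$ and put $r=n-4$.
Then $\proj^r(q)$ contains a set of $r+4$ points, any $r+1$ of them independent, such that every point of $\proj^r(q)$ lies in the span of $r-1$ of them.
\end{cor}

\begin{proof}
Take the columns of a parity check matrix of an $[n,3]$ MDS code with covering radius $n-5$.
Any $n-3$ columns are independent, and every syndrome is a linear combination of $n-5$ columns.
\end{proof}

\section{Conclusion}

The covering radius of a linear MDS code of dimension at least two need not be $d-1$ or $d-2$.
Over every sufficiently large field there is a range of lengths in which almost all three-dimensional MDS codes have covering radius $d-3$.
The beginning of this range is determined up to a constant factor.

The proof is a counting argument and no attempt was made to optimize the constants.
It yields no explicit code, and it needs an extremely large $q$.
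We have not decided whether there are counterexamples of dimension at least four,
nor whether an MDS code of dimension at least two can have covering radius less than $d-3$.

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H. Spencer, {\em The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, Improved bounds for the sunflower lemma, {\em Ann. of Math.} 194 (2021), 795--815.

\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij, Independent sets in hypergraphs, {\em J. Amer. Math. Soc.} 28 (2015), 669--709.

\bibitem{BGP} D.~Bartoli, M.~Giulietti and I.~Platoni, On the covering radius of MDS codes, {\em IEEE Trans. Inform. Theory} 61 (2015), 801--811.

\bibitem{BRN} K.~Bhowmick and O.~Roche-Newton, Counting arcs in $\fq^2$, {\em Discrete Comput. Geom.} (2024).

\bibitem{BPS} A.~Blokhuis, R.~Pellikaan and T.~Sz\H{o}nyi, The extended coset leader weight enumerator of a twisted cubic code, arXiv preprint, March 2021.

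\bibitem{CH} B.~Chen and J.~Huang, Deep holes of full-length Reed-Solomon codes, arXiv:2610.29429, 2026.

\bibitem{CT} T.~M. Cover and J.~A. Thomas, {\em Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{DP} M.~Delcourt and L.~Postle, Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings, arXiv:2204.08981, 2022.

\bibitem{DLR} R.~A. Duke, H.~Lefmann and V.~R\"odl, On uncrowded hypergraphs, {\em Random Structures Algorithms} 6 (1995), 209--212.

\bibitem{Dur} A.~D\"ur, On the covering radius of Reed-Solomon codes, {\em Discrete Math.} 126 (1994), 99--105.

\bibitem{Fan} X.~Fan, Deep holes of Reed-Solomon and projective Reed-Solomon codes, arXiv:2610.31460, 2026.

\bibitem{Fang} W.~Fang, The Cheng-Murray conjecture on deep holes of full-length Reed-Solomon codes, arXiv:2610.31531, 2026.

\bibitem{GK} E.~M. Gabidulin and T.~Kl\o ve, The Newton radius of MDS codes, in {\em Proc. IEEE Information Theory Workshop}, Killarney, 1998, 50--51.

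\bibitem{Kaipa} K.~Kaipa, Deep holes and MDS extensions of Reed-Solomon codes, {\em IEEE Trans. Inform. Theory} 63 (2017), 4940--4948.

\bibitem{KV} J.~H. Kim and V.~H. Vu, Small complete arcs in projective planes, {\em Combinatorica} 23 (2003), 311--363.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston, On the number of graphs without 4-cycles, {\em Discrete Math.} 41 (1982), 167--172.

\bibitem{KS} G.~Kozma and W.~Samotij, Lower tails via relative entropy, {\em Ann. Probab.} 51 (2023), 665--698.

\bibitem{RT} P.~Raghavendra and N.~Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, in {\em Proc. SODA}, 2012, 373--387.

\bibitem{ST} D.~Saxton and A.~Thomason, Hypergraph containers, {\em Invent. Math.} 201 (2015), 925--992.

\bibitem{SV} J.~Schillewaert and J.~Verstraete, Maximal independent sets in set systems, arXiv:2611.20167, 2026.

\bibitem{Wolff} T.~Wolff, Recent work connected with the Kakeya problem, in {\em Prospects in Mathematics}, Amer. Math. Soc., 1999, 129--162.

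\bibitem{ZWK} J.~Zhang, D.~Wan and K.~Kaipa, Deep holes of projective Reed-Solomon codes, {\em IEEE Trans. Inform. Theory} 66 (2020), 2392--2401.

\end{thebibliography}

\end{document}
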